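\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mrd}{\,\mathrm{d}}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Determination of a strain field from the diffraction profiles of three projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that almost every smooth strain field in a smooth strictly convex specimen is determined, among all $C^1$ symmetric tensor fields, by the radial profiles of the Debye--Scherrer rings in three x-ray projections. Any three pairwise non-parallel directions will do, and two never suffice. The recovery is Lipschitz stable on compact subsets of an open set of full measure. For almost every residual strain a single projection leaves at most two candidates. We also prove that almost every field, potential part included, is determined by finitely many projections of Bragg edge profiles.
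\end{abstract}

\section{Introduction}

In x-ray diffraction strain tomography a narrow beam crosses a polycrystalline specimen, and the mean displacement of a Debye--Scherrer ring measures the transverse ray transform (TRT) of the strain \cite{LW}. Every projection, meaning the data for all rays of one direction, costs a full raster scan, so one wants to know how few are needed. The inversion in \cite[Sec 5.1.6]{S} uses rotation about six axes. Desai and Lionheart \cite{DL} reduced this to three and showed that two orthogonal axes are not enough. For residual strain, Wensrich, Holman, Courdurier and Lionheart \cite{WHCL} recently proved uniqueness with one axis, following numerical evidence in \cite{HWW}. Each axis still stands for a continuum of projections. The detector, however, records the whole radial profile of the ring and not only its mean. This gives certain marginals of the distribution of the transverse strain along the ray. Lionheart \cite{L} showed by example that the marginals need not determine the distribution, and the distribution in turn does not record the order in which the values occur.

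In this paper we show that both losses can be made good for continuously differentiable fields. Under explicit non-degeneracy conditions, the profiles of one projection determine the transverse strain at every depth, up to a single reversal of all the rays (Theorem \ref{thm:one}). Three projections then determine the whole field (Theorem \ref{thm:three}), with a Lipschitz estimate away from exceptional rays (Theorem \ref{thm:stab}). The conditions hold for almost every field (Theorem \ref{thm:generic}), and they are not imposed on the competing field. We then show that the number three is sharp, and treat residual strain and neutron Bragg edge profiles. Our use of analytic wave front sets follows Boman and Quinto \cite{BQ}. Uniqueness from restricted families of marginals has been studied for measures on a given curve or quadric \cite{JK,GJ}, whereas here the curve is the unknown.

\section{Definitions and notation}\label{sec:def}

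The specimen is a known bounded open convex set $\Omega\subset\R^3$. A \emph{field} is a real symmetric second rank tensor field of class $C^1$ on $\overline\Omega$. For a unit vector $\xi$ let $\Pi_\xi$ be the orthogonal projection onto $\xi^\perp$. The transverse part $P_\xi f=\Pi_\xi f\Pi_\xi$ takes values in the three dimensional space $V$ of symmetric tensors on $\xi^\perp$, with scalar product $\langle A,B\rangle=\tr AB$. Let $\eta(\theta)$ be the unit vector of $\xi^\perp$ at azimuth $\theta$, and write
\[
N(\theta)=\eta(\theta)\otimes\eta(\theta),\qquad A^\theta=\langle A,N(\theta)\rangle=\langle A\eta,\eta\rangle\quad(A\in V).
\]
Angles are taken modulo $\pi$. We often use the fact that
\begin{equation}\label{eq:two}
\text{if $A\neq0$, then $A^\theta=0$ for at most two angles $\theta$.}
\end{equation}

A \emph{curve} is a $C^1$ map $\gamma:[a,b]\to V$, and its \emph{reverse} is $t\mapsto\gamma(a+b-t)$. The \emph{profile} of $\gamma$ at azimuth $\theta$ is the image of Lebesgue measure under the real function $\gamma^\theta$. It is described by
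\[
m_\gamma(c,\theta)=\bigl|\{t:\gamma^\theta(t)>c\}\bigr|.
\]
For two curves on the same interval we put
\begin{equation}\label{eq:dist}
d(\gamma,\tg)=\int_0^\pi\!\!\int_\R|m_\gamma-m_{\tg}|\mrd c\mrd\theta\le\pi\|\gamma-\tg\|_{L^1}.
\end{equation}
The inner integral is the Wasserstein distance $W_1$ between the profiles.

For $y$ in the shadow $D_\xi=\Pi_\xi\Omega$, the ray $y+\R\xi$ meets $\overline\Omega$ in a chord $\alpha(y)\le t\le\beta(y)$, where $\alpha<\beta$ are continuous. A field $f$ gives the curve $\gamma_y(t)=P_\xi f(y+t\xi)$ on this interval. Our data, the \emph{projection} of $f$ in the direction $\xi$, is
\[
H_\xi f(y,c,\theta)=m_{\gamma_y}(c,\theta).
\]
In the model of \cite{LW,L}, for a uniform untextured polycrystal and a small Bragg angle, the profile is the radial intensity across the ring at azimuth $\theta$, after a change of variable and removal of the unstrained line shape. Its first moment is the component $\int\langle f\eta,\eta\rangle\mrd t$ of the TRT. Its $k$th moment is a trigonometric polynomial in $\theta$, so any arc of the ring determines the rest. The data do not change if $P_\xi f$ is composed with the reversal of the chords,
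\[
R_\xi(y+t\xi)=y+(\alpha(y)+\beta(y)-t)\xi .
\]

A number $c$ is a regular value of $\gamma^\theta$ if $\dot\gamma^\theta(t)\ne0$ at every $t\in[a,b]$ with $\gamma^\theta(t)=c$. A \emph{double pair} is a pair $t_1<t_2$ with $\gamma(t_1)=\gamma(t_2)$. We call $\gamma$
\begin{itemize}
\item \emph{simple} if it has no double pair;
\item \emph{non-degenerate} if for every $s\in[a,b]$ there is a $\theta$ such that $\gamma^\theta(s)$ is a regular value of $\gamma^\theta$ (so in particular $\dot\gamma(s)\ne0$);
\item \emph{admissible} if it is non-degenerate and is either simple or has just one double pair, at which $\dot\gamma(t_1),\dot\gamma(t_2)$ are linearly independent;
\item \emph{monotone} if $\dot\gamma^\theta$ has no zero for some $\theta$.
\end{itemize}
A monotone curve is simple and admissible. A field $f$ is \emph{admissible for $\xi$} if
\begin{itemize}
\item[(A1)] the $y$ for which $\gamma_y$ is admissible form a connected dense subset of $D_\xi$;
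\item[(A2)] the $y$ for which $\gamma_y$ is simple are dense in $D_\xi$;
\item[(A3)] at least one $\gamma_y$ is monotone.
\end{itemize}

To compare different rays we rescale each chord to $[0,1]$, and then $y\mapsto\gamma_y$ is continuous into $C^1[0,1]$. Admissibility of a curve is open in this topology. Indeed, non-degeneracy is the positivity of the continuous functional
\[
\min_s\max_\theta\min_t\bigl(|\gamma^\theta(t)-\gamma^\theta(s)|+|\dot\gamma^\theta(t)|\bigr).
\]
If $\gamma_k\to\gamma$ and $\dot\gamma$ has no zero, the double pairs of $\gamma_k$ stay away from the diagonal and accumulate only at double pairs of $\gamma$. If $(u,v)$ and $(u',v')$ are two of them near $(t_1,t_2)$, then
\[
(u'-u)\bigl(\dot\gamma(t_1)+o(1)\bigr)=(v'-v)\bigl(\dot\gamma(t_2)+o(1)\bigr),
\]
and linear independence makes them equal. The same argument shows that the simple non-degenerate curves form an open set.

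\section{Profiles near an end point}

Here we establish a unique continuation property for the marginals of a measure carried by curves. For a compactly supported real measure $\nu$ on $V$, define a distribution $M\nu$ in the variables $(c,\theta)$ by
\[
\langle M\nu,\psi\rangle=\iint\psi(A^\theta,\theta)\mrd\nu(A)\mrd\theta .
\]
If $\nu$ is $V$-valued we use the same notation, with $\langle N(\theta),\mathrm d\nu(A)\rangle$ in place of $\mathrm d\nu(A)$. The inner integral defines a measure in $c$ that is weakly continuous in $\theta$. So if $M\nu$ vanishes on an open set, it vanishes there for each fixed $\theta$.

We need two standard facts about the analytic wave front set $\mathrm{WF}_a$.
\begin{itemize}
\item[(H1)] Every element of $\mathrm{WF}_a(M\nu)$ is a multiple of $\mathrm dc-\langle A,N'(\theta)\rangle\mathrm d\theta$ at the point $(A^\theta,\theta)$, for some $A\in\supp\nu$. This is \cite[Theorems 8.5.1 and 8.5.5]{H} applied to the kernel $\delta(c-A^\theta)$, whose conormal covectors have non-zero components both in $(c,\theta)$ and in $A$.
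\item[(H2)] Suppose that, near a point, a distribution is supported on one side of a smooth curve through that point. If the conormal to the curve there is not in the analytic wave front set, the distribution vanishes near the point \cite[Theorem 8.5.6]{H}.
\end{itemize}

Fix $A_0\in V$ and an angle $\theta_1$. Let $\Gamma$ be the union of the images of finitely many curves $\gamma$ that avoid $A_0$, and suppose that $A_0^{\theta_1}$ is a regular value of each $\gamma^{\theta_1}$. We claim that there are angles $\theta_0$ arbitrarily close to $\theta_1$ such that
\begin{equation}\label{eq:trans}
A\in\Gamma,\quad (A-A_0)^{\theta_0}=0\quad\Longrightarrow\quad\langle A-A_0,N'(\theta_0)\rangle\ne0 .
\end{equation}
Extend the curves slightly beyond their ends, still avoiding $A_0$. For $\theta$ in a small interval about $\theta_1$, the implicit function theorem shows that the points of $\Gamma$ with $(A-A_0)^\theta=0$ are among finitely many points $\gamma_j(t_j(\theta))$. Here $t_j$ is $C^1$, $(\gamma_j(t_j)-A_0)^\theta=0$, and
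\[
\dot\gamma_j^\theta(t_j)\,t_j'(\theta)=-\langle\gamma_j(t_j)-A_0,N'(\theta)\rangle,\qquad\dot\gamma_j^\theta(t_j)\neq0 .
\]
By (\ref{eq:two}) no $t_j$ is constant on an interval. Hence all the $t_j'$ are non-zero on an open dense set of angles, which proves the claim.

Now suppose that $M(\nu_0+\nu_1)=0$, where $\nu_1$ is supported in $\Gamma$. Suppose also that $\nu_0$ is supported on finitely many curves that start at $A_0$, with $\dot\gamma^{\theta_1}>0$ along all of them or $\dot\gamma^{\theta_1}<0$ along all of them. For $\theta$ near $\theta_1$, the support of $M\nu_0$ then lies on one side of the curve $c=A_0^\theta$. The conormal of this curve at $\theta_0$ is $\mathrm dc-\langle A_0,N'(\theta_0)\rangle\mathrm d\theta$. By (H1) and (\ref{eq:trans}) it does not belong to $\mathrm{WF}_a(M\nu_1)$, which equals $\mathrm{WF}_a(M\nu_0)$. Thus (H2) gives the following.

\begin{lemma}\label{lem:end}
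Let $A_0,\theta_1,\Gamma,\nu_0,\nu_1$ be as above, the measures being real or $V$-valued. There are angles $\theta_0$ arbitrarily close to $\theta_1$ for which (\ref{eq:trans}) holds and $M\nu_0$ vanishes in a neighbourhood of $(A_0^{\theta_0},\theta_0)$.
\end{lemma}

\section{Main uniqueness results}

\subsection{One ray}\label{sec:ray}

Let $\gamma$ be a simple non-degenerate curve on $[a,b]$, and let $\tg$ be any curve on $[a,b]$ with the same profiles.

First, \emph{$\gamma^\theta$ and $\tg^\theta$ have the same regular values}. If $c$ is a regular value, the profile gives the interval $[c-u,c+u]$ mass $O(u)$ as $u\to0$. If $c$ is attained at a critical point $t_0$, the function differs from $c$ by $o(|t-t_0|)$, so this mass divided by $u$ tends to infinity.

Next we recover the end points. Near a regular value $c$ the profile has density $\sum1/|\dot\gamma^\theta(t)|$, summed over preimages. Interior preimages contribute continuous terms, so the jump of the density at $c$ is
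\begin{equation}\label{eq:jump}
\frac{\mathbf 1\{\gamma^\theta(a)=c\}}{\dot\gamma^\theta(a)}-\frac{\mathbf 1\{\gamma^\theta(b)=c\}}{\dot\gamma^\theta(b)},
\end{equation}
where a term is omitted if its numerator is zero. The same formula holds for $\tg$. The value $c=\gamma^\theta(a)$ is regular for an open set of angles. Since $\gamma(a)\neq\gamma(b)$, the jump there is non-zero for all but two of these angles. So for infinitely many $\theta$ the number $\gamma^\theta(a)$ equals $\tg^\theta(a)$ or $\tg^\theta(b)$, and by (\ref{eq:two}) $\gamma(a)$ is an end point of $\tg$. The same is true of $\gamma(b)$. After reversing $\tg$ if necessary, the curves agree at $a$ and at $b$. Comparing the jumps (\ref{eq:jump}) and using (\ref{eq:two}) again, we find that their velocities also agree at $a$ and at $b$.

Suppose that $\tg\neq\gamma$, and let $[s,s']$ be the smallest closed interval outside which they agree. Their values and velocities agree at $s$ and $s'$, and their restrictions to $[s,s']$ have the same profiles. Put $A_0=\gamma(s)$ and $A_1=\gamma(s')$. These are distinct, as $\gamma$ is simple.

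We claim that $\tg(t)=A_0$ for some $t\in(s,s']$. Suppose not. Choose $\theta_1$ for which $A_0^{\theta_1}$ is a regular value. Choose $\delta<s'-s$ so small that $\dot\gamma^{\theta_1}$ and $\dot\tg^{\theta_1}$ keep their common sign on $[s,s+\delta]$. Split the measure $\gamma_*\mathrm dt-\tg_*\mathrm dt$ into the part $\nu_0$ coming from $[s,s+\delta]$ and the part $\nu_1$ coming from $[s+\delta,s']$. Lemma \ref{lem:end} applies. It says that, for all $\theta$ near some $\theta_0$, the strictly monotone functions $\gamma^\theta$ and $\tg^\theta$ on $[s,s+\delta]$ have the same distribution near their common initial value. Their inverse functions therefore agree near that value, so $\gamma^\theta=\tg^\theta$ just to the right of $s$. Using three such angles we get $\gamma=\tg$ just to the right of $s$. This contradicts the choice of $s$ and proves the claim.

Arguing from the other end, we find $t'\in[s,s')$ with $\tg(t')=A_1$. Thus $(s,t)$ and $(t',s')$ are double pairs of $\tg$, and they are different because $A_0\ne A_1$.

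Finally, if $\gamma$ is monotone then for some $\theta$ every value of $\gamma^\theta$ is regular. The same holds for $\tg^\theta$, so $\tg$ is simple. We have proved the following theorem.

\begin{theorem}\label{thm:ray}
Let $\gamma$ be simple and non-degenerate, and let $\tg$ be a curve on the same interval with the same profiles. If $\tg$ has at most one double pair, or if $\gamma$ is monotone, then $\tg$ is $\gamma$ or its reverse.
\end{theorem}

\subsection{One projection}

We remove the condition on $\tg$ by continuation from ray to ray. Let $f$ be admissible for $\xi$, and let $g$ be any field with $H_\xi g=H_\xi f$. Denote the curves of $g$ by $\tg_y$. Let $Y_+$ be the set of $y\in D_\xi$ with $\tg_y=\gamma_y$, and $Y_-$ the set where $\tg_y$ is the reverse of $\gamma_y$. Both are closed in $D_\xi$. Let $\mathcal A$ be the open set of $y$ for which $\gamma_y$ is admissible. No point of $\mathcal A$ lies in both $Y_+$ and $Y_-$, since a curve equal to its reverse has zero velocity at the midpoint.

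Take $y_0\in\mathcal A\cap Y_+$. Then $\gamma_{y_0}$ and $\tg_{y_0}$ are admissible, and hence so are $\gamma_y$ and $\tg_y$ for $y$ near $y_0$. By Theorem \ref{thm:ray}, such a $y$ lies in $Y_+\cup Y_-$ whenever $\gamma_y$ is simple. By (A2) and closedness, $Y_+\cup Y_-$ contains a neighbourhood of $y_0$. As $y_0$ is not in the closed set $Y_-$, the set $Y_+$ itself contains a neighbourhood of $y_0$. The same reasoning applies with the signs exchanged.

So $\mathcal A\cap Y_+$ and $\mathcal A\cap Y_-$ are open and closed in $\mathcal A$. One of them is non-empty, by (A3) and Theorem \ref{thm:ray}. By (A1) that one is all of $\mathcal A$, and the corresponding $Y_\pm$ is all of $D_\xi$.

\begin{theorem}\label{thm:one}
Let $f$ be admissible for $\xi$, and let $g$ be any field with $H_\xi g=H_\xi f$. Then either $P_\xi g=P_\xi f$ throughout $\Omega$, or $P_\xi g=(P_\xi f)\circ R_\xi$ throughout $\Omega$.
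\end{theorem}

\subsection{Three projections}

Let $\xi_1,\xi_2,\xi_3$ be pairwise non-parallel unit vectors, possibly coplanar, and abbreviate $P_{\xi_i},R_{\xi_i},H_{\xi_i}$ to $P_i,R_i,H_i$. The component
\[
a_{ij}=\langle f(\xi_i\times\xi_j),\xi_i\times\xi_j\rangle
\]
is seen in both $P_if$ and $P_jf$. We exclude an accidental symmetry by assuming that
\begin{itemize}
\item[(B)] for each $i$ there is a $j\neq i$ such that the function $a_{ij}\circ R_i$ differs both from $a_{ij}$ and from $a_{ij}\circ R_j$.
\end{itemize}

Suppose that $f$ is admissible for each $\xi_i$ and that $g$ has the same three projections. If the second alternative of Theorem \ref{thm:one} held for $\xi_i$, the corresponding component of $g$ would be $a_{ij}\circ R_i$. By the same theorem for $\xi_j$, it would also be $a_{ij}$ or $a_{ij}\circ R_j$, contrary to (B). Hence $P_i(f-g)=0$ for every $i$. At each point the quadratic form of $f-g$ now vanishes on three distinct planes. It is thus divisible by three non-proportional linear forms, and so is zero. This gives our main uniqueness theorem.

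\begin{theorem}\label{thm:three}
Let $f$ be admissible for three pairwise non-parallel directions and satisfy (B). If a field $g$ has $H_ig=H_if$ for $i=1,2,3$, then $g=f$.
\end{theorem}

\section{Stability}

\subsection{The estimate on one ray}

Let $\gamma_0$ be a simple non-degenerate curve on $[0,1]$. We show by contradiction that $\|\gamma-\tg\|_{L^1}\le C\,d(\gamma,\tg)$ in some $C^1$ neighbourhood of $\gamma_0$. Suppose that $\gamma_k,\tg_k\to\gamma_0$ in $C^1$, and put $h_k=\tg_k-\gamma_k$. Suppose further that $\delta_k=\|h_k\|_{L^1}>0$ and $d(\gamma_k,\tg_k)=o(\delta_k)$. For a bounded Borel function $\psi$, Fubini's theorem gives
\begin{equation}\label{eq:pair}
\iint\psi\,(m_{\tg_k}-m_{\gamma_k})\mrd c\mrd\theta
=\int_0^1\!\!\int_0^1\!\!\int_0^\pi\psi\bigl(\gamma_k^\theta(t)+\tau h_k^\theta(t),\theta\bigr)\,h_k^\theta(t)\mrd\theta\mrd\tau\mrd t .
\end{equation}
The left side is $o(\delta_k)$, uniformly over $|\psi|\le1$.

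\emph{Weak convergence.} After passing to a subsequence, $h_k\mrd t/\delta_k$ converges weakly to a $V$-valued measure $e$ on $[0,1]$. Taking $\psi$ continuous in (\ref{eq:pair}) shows that $M(\gamma_{0*}e)=0$. Suppose that $e\ne0$ and let $s=\min\supp e$. We may assume $s<1$, by reversing all the curves if necessary. Apply Lemma \ref{lem:end} at $A_0=\gamma_0(s)$, with $\nu_0$ and $\nu_1$ the images of the restrictions of $e$ to $[s,s+\delta)$ and $[s+\delta,1]$, for small $\delta$. For $\theta$ near the resulting $\theta_0$ the function $\gamma_0^\theta$ is injective on $[s,s+\delta]$, so the real measure $\langle N(\theta),e\rangle$ vanishes near $s$. Three such angles give $s\notin\supp e$, which is absurd. Hence $e=0$.

\emph{Strong convergence.} Fix any $s\in[0,1]$ and put $A_0=\gamma_0(s)$. Outside $[0,1]$ extend $\gamma_0$ and $\gamma_k$ linearly, and $h_k$ by constants. By non-degeneracy and the claim (\ref{eq:trans}), we can choose $J=(s-\delta,s+\delta)$ and $\theta_0$ such that $\dot\gamma_0^{\theta_0}\ne0$ on $\overline J$ and (\ref{eq:trans}) holds for $\Gamma=\gamma_0([0,1]\setminus J)$. For large $k$ and $(c,\theta)$ in a fixed neighbourhood of $(A_0^{\theta_0},\theta_0)$, let $T_k(c,\theta)\in J$ be the solution of $\gamma_k^\theta(T)=c$. Let $0\le\chi\le1$ be a smooth cut-off, equal to one near $(A_0^{\theta_0},\theta_0)$ and supported in a small rectangle about it. Put $w_k=h_k/|h_k|$, with $w_k=0$ where $h_k=0$, and use in (\ref{eq:pair}) the function
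\[
\psi_k(c,\theta)=\chi(c,\theta)\,w_k^\theta\bigl(T_k(c,\theta)\bigr).
\]

Consider first the contribution of $t\in J\cap[0,1]$. Wherever the integrand is non-zero, $w_k$ is evaluated at a point $T$ with $|T-t|\le C|h_k(t)|$. Since $\|\dot h_k\|_\infty\to0$, we have $|h_k(T)-h_k(t)|=o(|h_k(t)|)$, and so $w_k(T)=w_k(t)+o(1)$ uniformly. The integrand is therefore
\[
\chi\,\frac{h_k^\theta(t)^2}{|h_k(t)|}+o(|h_k(t)|).
\]
By (\ref{eq:two}), the integral of $(A^\theta)^2$ over any interval of angles is a positive definite form in $A$. Hence this contribution is at least $\kappa\int_U|h_k|\mrd t-o(\delta_k)$, where $\kappa>0$ and the neighbourhood $U$ of $s$ in $[0,1]$ are independent of $k$.

The remaining contribution is
\begin{equation}\label{eq:cross}
\int_{[0,1]\setminus J}\int_0^1\bigl\langle\Psi_k(\gamma_k(t)+\tau h_k(t)),h_k(t)\bigr\rangle\mrd\tau\mrd t,
\qquad\Psi_k(A)=\int_0^\pi\psi_k(A^\theta,\theta)N(\theta)\mrd\theta .
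\end{equation}
Let $A$ be near $\Gamma$. If the last integrand is not identically zero, then $A^\theta$ is close to $A_0^{\theta_0}$ for all angles $\theta$ of the rectangle, and $\gamma_k(T_k(A^\theta,\theta))$ is close to $A_0$. Provided the rectangle is small enough, (\ref{eq:trans}) then shows that
\[
\frac{\mathrm d}{\mathrm d\theta}\,T_k(A^\theta,\theta)=\frac{\langle A-\gamma_k(T_k),N'(\theta)\rangle}{\dot\gamma_k^\theta(T_k)}
\]
is bounded away from zero. Changing variable from $\theta$ to $T$ gives
\[
\Psi_k(A)=\int K\bigl(A,\gamma_k(T),\dot\gamma_k(T)\bigr)\,w_k(T)\mrd T
\]
over a fixed small interval about $s$. Here $K(A,B,\dot B)$ is the map $N(\theta)\otimes N(\theta)$ on $V$ multiplied by $\chi(A^\theta,\theta)|\dot B^\theta|/|\langle A-B,N'(\theta)\rangle|$, evaluated at the root of $(A-B)^\theta=0$ among the angles of the rectangle. It is zero if there is no such root. The function $K$ is continuous and independent of $k$, and $|w_k|\le1$. So the $\Psi_k$ are uniformly bounded and equicontinuous near $\Gamma$. They vanish near $\gamma_0(s\pm\delta)$, again because the rectangle is small.

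It follows that in (\ref{eq:cross}) $h_k$ is integrated against a precompact family in $C([0,1];V)$. Since $h_k/\delta_k\to0$ weakly, (\ref{eq:cross}) is $o(\delta_k)$. We conclude that $\int_U|h_k|\mrd t=o(\delta_k)$. Finitely many sets $U$ cover $[0,1]$, so $\delta_k=o(\delta_k)$. This contradiction proves the estimate.

\begin{lemma}\label{lem:stab}
Every simple non-degenerate curve has a $C^1$ neighbourhood in which $\|\gamma-\tg\|_{L^1}\le C\,d(\gamma,\tg)$.
\end{lemma}

\subsection{The estimate for fields}

Let $f$ be as in Theorem \ref{thm:three}. Let $\Omega_0$ be the open set of points whose three rays carry simple non-degenerate curves, and let $E\subset\Omega_0$ be compact. Consider fields with $\|g\|_{C^2(\overline\Omega)}\le\Lambda$, and put
\[
\Delta(g)=\sum_{i=1}^3\|H_if-H_ig\|_{L^1(D_{\xi_i}\times\R\times[0,\pi))} .
\]
These fields form a precompact set in $C^1(\overline\Omega)$, and $\Delta$ is continuous by (\ref{eq:dist}). Profiles are weakly continuous in $(y,\theta)$, so $\Delta(g)=0$ means that all the profiles agree. Theorem \ref{thm:three} therefore shows that $\|f-g\|_{C^1}\to0$ as $\Delta(g)\to0$.

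Cover each compact set $\Pi_{\xi_i}E$ by finitely many neighbourhoods coming from Lemma \ref{lem:stab}. For small $\Delta(g)$ the lemma then holds, with one constant, on every ray through $E$ in the three directions. Integrating over $y$ bounds $\|P_i(f-g)\|_{L^1(E)}$ by $C\Delta(g)$. We also have $|f-g|\le C\sum_i|P_i(f-g)|$ pointwise. If $\Delta(g)$ is not small, the a priori bound gives the same conclusion with a larger constant.

\begin{theorem}\label{thm:stab}
Let $f$ be as in Theorem \ref{thm:three}. For every compact $E\subset\Omega_0$ and every $\Lambda$ there is a $C$ such that
\[
\|f-g\|_{L^1(E)}\le C\sum_{i=1}^3\|H_if-H_ig\|_{L^1}\qquad\text{whenever }\|g\|_{C^2(\overline\Omega)}\le\Lambda .
\]
\end{theorem}

By (\ref{eq:dist}) the sum on the right is at most $3\pi\|f-g\|_{L^1(\Omega)}$, so no derivatives are lost.

\section{Generic fields}\label{sec:generic}

From now on $\partial\Omega$ is smooth and contains no line segment. Let $\mathcal P$ be the space of fields whose components are polynomials of degree at most $19$. Fix any field $f_0\in C^2(\overline\Omega)$. We show that $f=f_0+p$ satisfies our hypotheses for Lebesgue almost every $p\in\mathcal P$. In particular the fields that do so are dense in $C^2$, and prevalent in the sense of \cite{HSY}.

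We use the following count. Let $\Phi_0(z)+L(z)p=0$ be a system of equations with $C^1$ coefficients, where $z$ ranges over an $n$-dimensional manifold. \emph{If $L(z)$ has rank at least $n$ everywhere, then for almost every $p$ there are at most countably many solutions $z$. If the rank exceeds $n$, there are none.} To see this, keep locally $n$ or $n+1$ independent rows. The solutions $(z,p)$ of those rows form a $C^1$ manifold of dimension $\dim\mathcal P$ or $\dim\mathcal P-1$, and we apply Sard's theorem to its projection onto $\mathcal P$.

Fix $\xi$. By Hermite interpolation, the $3$-jets of a polynomial of degree $19$ at five points can be prescribed freely. For (A1)--(A3) we need only these weaker properties of $\mathcal P$.
\begin{itemize}
\item[(P1)] At up to five distinct points of a chord, the pairs $(\gamma_y(t),\dot\gamma_y(t))$ can be varied independently by changing $p$. At an interior point the pair can be made arbitrary. At an end point each of its two entries ranges over at least a plane.
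\item[(P2)] At a point of $\partial\Omega$ where $\xi$ is tangent, $\partial_\xi P_\xi p\neq0$ for some $p\in\mathcal P$.
\end{itemize}

The following table lists events on a ray. The unknowns are $y$, the interior parameters involved, and the factor $\kappa$ where it appears.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
event & unknowns & rank\\
\hline
zero velocity at an interior point & 3 & 3\\
zero velocity at an end & 2 & $\ge2$\\
double pair formed by the two ends & 2 & $\ge2$\\
double pair containing exactly one end & 3 & 3\\
interior double pair with $\dot\gamma(t_1)=\kappa\dot\gamma(t_2)$ & 5 & 6\\
two interior double pairs sharing a parameter & 5 & 6\\
two disjoint interior double pairs & 6 & 6\\
\hline
\end{tabular}
\end{center}
For almost every $p$, therefore, only countably many rays show any of these events.

It remains to check non-degeneracy on the other rays. Fix thirteen angles, and suppose that non-degeneracy fails at $s$ on a ray where $\dot\gamma$ has no zero. For each of the angles there is a $t$ with
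\[
\gamma^\theta(t)=\gamma^\theta(s),\qquad\dot\gamma^\theta(t)=0 .
\]
By (\ref{eq:two}) one $t$ serves at most two angles. So at least seven different $t$ occur, and at least four of them are interior and different from $s$. These four give a system of rank $8$ in at most $7$ unknowns, namely $y$, $s$ and the four parameters. There are finitely many choices of four angles, so for almost every $p$ this never happens. Thus all but countably many rays are admissible. The complement of a countable set in a planar domain is connected and dense, which gives (A1).

For a fixed $y$, a double pair is a system with (unknowns, rank) equal to $(2,3)$, $(1,3)$ or $(0,\ge2)$, according to how many ends it contains. So $\gamma_y$ is simple for almost every $p$. The set of $(y,p)$ with a double pair is $\sigma$-compact, so Fubini's theorem applies. It shows that for almost every $p$, almost every $\gamma_y$ is simple. This gives (A2), and also shows that $\Omega_0$ has full measure.

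For (A3), fix a point $x_0\in\partial\Omega$ where $\xi$ is tangent. By (P2), $\partial_\xi P_\xi f(x_0)\ne0$ for almost every $p$. The chords near this tangent line shrink to $x_0$, so their curves are monotone.

For (B), choose $x\in\Omega$ with $R_ix\neq x$. Then also $R_ix\ne R_jx$, since the two rays through $x$ meet only at $x$. Each of the equations $a_{ij}(R_ix)=a_{ij}(x)$ and $a_{ij}(R_ix)=a_{ij}(R_jx)$ therefore confines $p$ to a hyperplane. Collecting these facts we obtain the result announced in the title.

\begin{theorem}\label{thm:generic}
Let $\Omega$ be strictly convex with smooth boundary, let $\xi_1,\xi_2,\xi_3$ be any pairwise non-parallel directions, and let $f_0\in C^2(\overline\Omega)$ be a field. For almost every $p\in\mathcal P$, the field $f=f_0+p$ satisfies the hypotheses of Theorem \ref{thm:three}, and $\Omega_0$ has full measure in $\Omega$. In particular its three projections determine $f$ among all $C^1$ fields.
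\end{theorem}

\section{Insufficiency for two projections}

Let $\varphi\in C_c^\infty(\Omega)$ and $h=\varphi\,(\xi_1\otimes\xi_2+\xi_2\otimes\xi_1)$. Then $P_1h=P_2h=0$, so $f$ and $f+h$ have the same projections in these two directions. Hence no field at all is determined by two projections.

The profiles cannot be replaced by their means. For any directions $\xi_1,\dots,\xi_n$ and any constant symmetric tensor $A$, the field $(\partial_{\xi_1}\cdots\partial_{\xi_n}\varphi)A$ has zero TRT in all of those directions. So no field is determined by finitely many projections of the TRT.

Nor can the words ``almost every'' be removed, whatever finite set of directions is used. This follows from the classical switching construction (see \cite{G}). Choose small numbers $\epsilon_j$ so that the points $x_S=x_0+\sum_{j\in S}\epsilon_j\xi_j$, for $S\subset\{1,\dots,n\}$, are distinct and lie in $\Omega$. Place translates of one small smooth tensor bump at these points, with disjoint supports inside $\Omega$. Let $f$ be the sum of those with $|S|$ even, and $g$ the sum of those with $|S|$ odd. Adding or removing $j$ from $S$ slides each bump of $f$ along $\xi_j$ onto a bump of $g$. Thus $H_{\xi_j}f=H_{\xi_j}g$ for every $j$, although $f\ne g$.

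\section{Residual strain}

Let the material be homogeneous and isotropic, with known Lam\'e constants satisfying $\mu>0$ and $3\lambda+2\mu>0$. Stress and elastic strain are related by
\[
\sigma=\lambda(\tr f)I+2\mu f,\qquad 2\mu f=\sigma-\kappa(\tr\sigma)I,\qquad\kappa=\frac{\lambda}{3\lambda+2\mu}<\frac13 .
\]
We call $f$ \emph{residual} if $\operatorname{div}\sigma=0$ in $\Omega$ and $\sigma n=0$ on $\partial\Omega$, where $n$ is the unit normal.

A residual field is determined by its transverse part for one direction. We see this by using the equilibrium equations in Fourier space, as is done for single axis data in \cite{WHCL}. Let $\xi=e_3$, and let $h$ be residual with $h_{11}=h_{12}=h_{22}=0$. Extended by zero, its stress is divergence free on $\R^3$. At frequency $k$ this reads
\[
\lambda k_j\hat h_{33}+2\mu k_3\hat h_{j3}=0\quad(j=1,2),\qquad
2\mu(k_1\hat h_{13}+k_2\hat h_{23})+(\lambda+2\mu)k_3\hat h_{33}=0 .
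\]
Eliminating the off-diagonal terms gives
\[
\bigl((\lambda+2\mu)k_3^2-\lambda(k_1^2+k_2^2)\bigr)\hat h_{33}=0 .
\]
The Fourier transforms are continuous, so $h_{33}=0$, and then $h_{13}=h_{23}=0$. Each alternative in Theorem \ref{thm:one} therefore allows at most one residual field.

We must also check that admissibility is typical within this smaller class. Let $\rho$ be a smooth defining function of $\Omega$ with $\nabla\rho=n$ on $\partial\Omega$. Let $\mathcal P_{\rm res}$ be the space of strains of the stresses
\[
\sigma_{ij}=\varepsilon_{ikl}\,\varepsilon_{jrs}\,\partial_k\partial_r(\rho^2q_{ls}),\qquad q\in\mathcal P,
\]
where $\varepsilon$ is the alternating symbol and repeated indices are summed. These stresses are divergence free. On the boundary $\sigma=2X(q)$, where $X(q)_{ij}=\varepsilon_{ikl}\varepsilon_{jrs}n_kn_rq_{ls}$. The map $X$ is onto the \emph{tangential} tensors, those that annihilate $n$. In particular the strains are residual.

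We verify (P1) and (P2) for $\mathcal P_{\rm res}$. The pair $(\gamma_y,\dot\gamma_y)$ at a point depends only on the $3$-jet of $q$ there, so different points can be treated independently. At an interior point, give $\rho^2q$ the $3$-jet of $\varphi\,e_3\otimes e_3$ with $\varphi$ a cubic. Then $\sigma$ is transverse, with
\[
(\sigma_{11},\sigma_{12},\sigma_{22})=(\partial_2^2\varphi,-\partial_1\partial_2\varphi,\partial_1^2\varphi),
\]
so its value and its $x_3$ derivative are arbitrary in $V$. The same is true of $P_\xi f$, because $2\kappa\ne1$.

At a boundary point $x$, the stress can be any tangential tensor, and so can its derivative $\partial_\xi\sigma$. If $\xi$ is not tangent, the jet of $q=\rho q_1$ with $q_1$ constant gives $\partial_\xi\sigma=6\langle n,\xi\rangle X(q_1)$. If $\xi$ is tangent, $q=\langle\,\cdot-x,\xi\rangle q_1$ gives $\partial_\xi\sigma=2X(q_1)$. On the plane of trace-free tangential tensors, strain and stress are proportional. The map $P_\xi$ is injective on this plane when $\xi$ is not tangent, since $n$ and $\xi^\perp$ then span $\R^3$. It is non-zero on this plane when $\xi$ is tangent. This proves (P1) and (P2), so the argument of Section \ref{sec:generic} applies.

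\begin{theorem}\label{thm:res}
If a residual field $f$ is admissible for $\xi$, then at most one other residual field has the same projection $H_\xi f$. For every residual $f_0\in C^2(\overline\Omega)$ and almost every $p\in\mathcal P_{\rm res}$, the field $f_0+p$ is admissible for $\xi$.
\end{theorem}

The second candidate can occur. If $\Omega$ is symmetric about a plane normal to $\xi$, the mirror image of $f$ is residual and has the same projection.

\section{The longitudinal case}

A neutron Bragg edge gives the distribution of $f_\xi=\langle f\xi,\xi\rangle$ along a chord of direction $\xi$ \cite{L}. Its mean is the longitudinal ray transform, which is blind to the strain of any displacement vanishing on the boundary \cite{LW}. This can be remedied by imposing equilibrium \cite{WHL}. The use of higher moments was proposed in \cite{L}, and the second moment has been recovered from measurements in \cite{F}. We show that the full distributions generically determine $f$ with no mechanical assumption.

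Some exceptions are unavoidable. Let $u=\varphi(|x-x_0|^2)\,b$ be supported in $\Omega$, with $b$ a constant vector, and let $f$ be its symmetrized gradient. On every line, $f_\xi$ is odd about the point nearest to $x_0$. So $f$ and $-f$ have the same data in all directions.

Write $G_x(\xi)=\partial_\xi f_\xi(x)$, which is a cubic form in $\xi$. Fix a point $z\notin\overline\Omega$. Fix also a countable dense set $\Sigma$ of directions such that any six of the tensors $\xi\otimes\xi$, $\xi\in\Sigma$, are linearly independent. Such a set is built inductively, by avoiding finitely many conics at each step. Any seven of its elements satisfy a relation $\sum b_i\,\xi_i\otimes\xi_i=0$ with every $b_i\ne0$. We assume the following.
\begin{itemize}
\item[(L1)] For $x\in\partial\Omega$, the form $G_x$ is not identically zero on the tangent plane. For $x\in\Omega$, it is not identically zero on $(x-z)^\perp$.
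\item[(L2)] For any seven elements of $\Sigma$ and any non-empty $S\subset\{1,\dots,7\}$, the function $\sum_{i\in S}b_i(f_{\xi_i}\circ R_{\xi_i}-f_{\xi_i})$ does not vanish identically on any ball in $\Omega$.
\end{itemize}
Both hold for $f_0+p$ with almost every $p\in\mathcal P$. A failure of (L1) is a system of rank $4$ in at most $3$ unknowns. For (L2), choose in each ball of a countable base a point $x$ fixed by none of the $R_{\xi_i}$. The eight points $x,R_{\xi_i}x$ are distinct, so vanishing at $x$ confines $p$ to a hyperplane. The same arguments work when $p$ is restricted to the potential fields in $\mathcal P$. Indeed, these also take arbitrary values at eight points and produce arbitrary cubic forms $G_x$.

Let $g$ be a field with the same data as $f$ in the directions chosen below. We use one observation repeatedly. Suppose that $G(\xi)\ne0$ along a segment of direction $\xi$, and that $g_\xi$ and $f_\xi$ have the same distribution on it. Then, as in Section \ref{sec:ray}, $g_\xi$ has no critical point on the segment. So it equals $f_\xi$ or its reverse, according to the sign of its derivative.

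Take $x_0\in\partial\Omega$ and a tangent direction $\xi_0$ with $G_{x_0}(\xi_0)\ne0$. By strict convexity there is a ball $U$ about $x_0$ such that $G(\xi)\neq0$ along every chord that meets $U\cap\Omega$ and has direction $\xi$ close to $\xi_0$. Choose seven such directions from $\Sigma$. For each of them $\partial_\xi g_\xi$ has constant sign on the connected set $U\cap\Omega$. Hence $g_\xi$ equals $f_\xi$ on all of this set, or $f_\xi\circ R_\xi$ on all of it. Since $\sum b_i\,g_{\xi_i}=\sum b_if_{\xi_i}=0$, condition (L2) shows that the second alternative never occurs. So $g=f$ on $U\cap\Omega$. Finitely many such balls cover $\partial\Omega$. Thus $g=f$ outside a compact set $E\subset\Omega$ that does not depend on $g$.

We now strip off layers. Take $x_0\in E$ and $\xi_0\perp x_0-z$ with $G_{x_0}(\xi_0)\ne0$. The line $x_0+\R\xi_0$ is tangent to the sphere about $z$ through $x_0$. We can therefore choose a radius $r$ slightly larger than $|x_0-z|$, a neighbourhood $U\subset B(z,r)$ of $x_0$, and six directions in $\Sigma$ close to $\xi_0$, with the following property. Every line through $U$ in one of these directions meets $\overline{B(z,r)}$ in a segment of $\Omega$ on which $G(\xi)\ne0$. If $g=f$ outside $B(z,r)$, then $g_\xi$ and $f_\xi$ have the same distribution and the same end values on each such segment. They are then equal there, and so $g=f$ on $U$.

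Cover $E$ by finitely many of these sets $U$. If $g\ne f$, a point of $\supp(g-f)$ farthest from $z$ lies in one of them. For that $U$ we have $g=f$ outside $B(z,r)$, and hence on $U$, which is a contradiction. Only finitely many directions have been used, and they depend only on $f$ and $\Omega$.

\begin{theorem}\label{thm:bragg}
Let $\Omega$ be strictly convex with smooth boundary, and let $f_0\in C^2(\overline\Omega)$ be a field. For almost every $p\in\mathcal P$, and also for almost every potential $p\in\mathcal P$, there is a finite set of directions whose Bragg edge profiles determine $f_0+p$ among all $C^1$ fields.
\end{theorem}

\section{Conclusions and further work}

When the whole ring profile is used, the least number of projections that determines a typical strain field is exactly three, whatever the resolution sought. The reason is that a single ray carries depth information. Its profiles determine a curve of tensors together with the speed at which it is traversed. On a monotone ray the inversion is explicit, since for an interval of azimuths $\gamma^\theta$ or its reverse is the quantile function of the profile.

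The results concern the idealized model of Section \ref{sec:def}. We have not treated texture, finite grain size or non-convex specimens. The stability estimate assumes that the unstrained line shape has been removed, and that deconvolution will limit the accuracy in practice.

We have also not obtained a stability rate across rays with a double pair. On such a ray the measure $\dot\gamma\mrd t$ restricted to the loop lies in the kernel of the linearized problem, so the proof of Lemma \ref{lem:stab} does not extend. It would be of interest to find the correct rate there, and to turn the continuation from monotone rays into a numerical algorithm.

\begin{thebibliography}{99}

\bibitem{BQ} J. Boman and E. T. Quinto. Support theorems for real-analytic Radon transforms. \emph{Duke Math. J.} 55 (1987), 943--948.

\bibitem{DL} N. M. Desai and W. R. B. Lionheart. An explicit reconstruction algorithm for the transverse ray transform of a second rank tensor field from three axis data. \emph{Inverse Problems} 32 (2016), 115009.

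\bibitem{F} K. Fogarty, E. Ametova, G. Burca, A. M. Korsunsky, S. Schmidt, P. J. Withers and W. R. B. Lionheart. Recovering the second moment of the strain distribution from neutron Bragg edge data. arXiv:2201.09669.

\bibitem{G} R. J. Gardner. \emph{Geometric Tomography}, 2nd ed. Cambridge University Press, 2006.

\bibitem{GJ} K. Gr\"ochenig and P. Jaming. The Cram\'er--Wold theorem on quadratic surfaces and Heisenberg uniqueness pairs. arXiv:1608.06738.

\bibitem{HWW} J. N. Hendriks, C. M. Wensrich and A. Wills. A Bayesian approach to triaxial strain tomography from high-energy X-ray diffraction. \emph{Strain} (2020), e12341.

\bibitem{H} L. H\"ormander. \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed. Springer, 1990.

\bibitem{HSY} B. R. Hunt, T. Sauer and J. A. Yorke. Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces. \emph{Bull. Amer. Math. Soc.} 27 (1992), 217--238.

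\bibitem{JK} P. Jaming and K. Kellay. A dynamical system approach to Heisenberg uniqueness pairs. arXiv:1312.6236.

\bibitem{L} W. R. B. Lionheart. Histogram tomography. arXiv:1809.10446.

\bibitem{LW} W. R. B. Lionheart and P. J. Withers. Diffraction tomography of strain. \emph{Inverse Problems} 31 (2015), 045005.

\bibitem{S} V. A. Sharafutdinov. \emph{Integral Geometry of Tensor Fields}. VSP, 1994.

\bibitem{WHCL} C. Wensrich, S. Holman, M. Courdurier and W. Lionheart. Single-axis high-energy X-ray diffraction tomography for elastic residual strain: uniqueness and stability of solutions in the presence of equilibrium constraints. arXiv:2608.12364.

\bibitem{WHL} C. Wensrich, S. Holman, W. Lionheart, M. Courdurier, A. Polyakova, I. Svetov and T. Doubikin. General reconstruction of elastic strain fields from their longitudinal ray transform. arXiv:2408.10250.

\end{thebibliography}

\end{document}
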